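# Spin link homology via colorings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodish, Elias and Rose defined an involution on $\Lambda^n$-colored $\mathfrak{sl}_{2n}$ Khovanov–Rozansky homology. They showed that its trace is the spin-colored $\mathfrak{so}_{2n+1}$ link polynomial when $n\le 3$, and conditionally when $n\geq 4$. We give a short, unconditional proof for all $n$. The involution complements the colorings of a web, and its trace is a state sum over the colorings that it fixes.

## 1. Introduction

The construction of Reshetikhin and Turaev [RT] turns each representation of a simple Lie algebra into a link polynomial. For exterior powers in type $A$, these polynomials are the Euler characteristics of explicit homology theories [KR, Wu, Yo]. Webster [We1] categorified the polynomials in every type, but his invariants are much harder to compute. Bodish, Elias and Rose [BER] reached the spin representation $S$ of $\mathfrak{so}_{2n+1}$ in another way, by folding the type $A$ theory.

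### 1.1. The proof, in a nutshell

The homology of the $\Lambda^n$-colored unknot is the cohomology of $\mathrm{Gr}(n,2n)$. Its equivariant version is a ring of functions on the $n$-element subsets of $\{1,\dots,2n\}$, and it has a triangular basis of Schubert classes. Complementing a subset and then reflecting it is an involution that respects the triangularity. Only the $2^n$ fixed subsets contribute to the trace, and they index a basis of $S$.

We show that the same argument applies to every closed braid. The result is the main theorem of [BER], without its hypotheses for $n\ge4$.

**Theorem 1.1** (Theorems 7.4 and 7.5). *Let $n\ge1$, and work over a field of characteristic other than $2$.*

- *The $\Lambda^n$-colored $\mathfrak{sl}_{2n}$ Khovanov–Rozansky homology $H$ of a link carries a bidegree-preserving involution $\tau_*$ whose bigraded eigenspaces are link invariants.*
- *If the link is the closure of $\beta\in\mathrm{Br}_m$, with exponent sum $\epsilon$, then its spin-colored polynomial is*
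$$\overline P_{\mathfrak{so}_{2n+1}}=(-1)^{n\epsilon+m\binom{n+1}2}\,q^{n\epsilon/2}\sum_i(-1)^i\operatorname{Tr}(\tau_*\mid H^i).$$

Here $\operatorname{Tr}$ is the graded dimension of the $+1$-eigenspace minus that of the $-1$-eigenspace. The normalization is that of [BER, §1.3].

### 1.2. The proof, in more depth

We first realize the equivariant state space of a ladder web as a lattice of functions on its colorings. Looking at two pigments at a time gives an upper bound for the lattice. Comparing Hilbert series shows that the bound is attained, and this produces a triangular basis.

Complementation of colorings then defines the involution. Its trace on a product of the simplest square webs is a state sum for one explicit operator $\mathsf X$ on $S\otimes S$. The Rickard complex contributes a polynomial in $\mathsf X$, which we recognize as the braiding from its flip coefficients.

Invariance comes last. Each Markov move preserves the involution up to sign, and the sign is $+1$ because the trace is a nonzero link invariant.

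### 1.3. Relationship to the existing literature

The proof in [BER] computes relations in a weighted Grothendieck ring, and then shows that these relations characterize a Markov trace. For $n\ge4$ it needs three conjectures, and the theorem is still described as conditional in [BER2, §1.1] and [Ag, §8.3.5]. We use neither the relations nor the characterization, and we do not address those conjectures.

Three ideas are taken from [BER]: the involution itself (see Remark 7.6), equivariant structures on Rickard complexes, and the observation that the classes of all square webs are polynomials in the first one. Folding in this sense is due to Lusztig [Lu]; see also [El]. Up to conventions and an additive scalar, $\mathsf X$ is Wenzl's operator [Wen].

Colorings go back to [MOY]. Their use for foams, with exchanges of two pigments, is due to Robert and Wagner [RoW]. Our matrices are a localized variant of the flag 2-representation of [KL], and related decompositions appear in [RW, We2]. The involution is a relative of the Chevalley involution of [KL]. Our induction is the annular evaluation of [QR2, QRS]. Describing a lattice one root at a time follows [AJS, GKM], the filtration imitates Soergel's [So], and the uniqueness up to scalars in §7.3 follows [BN].

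Sections 2 and 4 contain conventions and background, and Section 3 treats the operator $\mathsf X$. The triangular basis is constructed in Section 5 and the involution in Section 6. Section 7 proves Theorem 1.1.

## 2. Conventions

Let $\Bbbk$ be a field with $2\ne0$, and let $N=2n$. The elements of $\Sigma=\{1,\dots,N\}$ are *pigments*, and $\bar u=N+1-u$. Let $R=\Bbbk[x_1,\dots,x_N]$, with $\deg x_u=2$ and augmentation ideal $R_+$.

A *root* is a difference $x_a-x_b$ with $a>b$. Let $R'$ be obtained from $R$ by inverting all roots. The involution $\theta(x_u)=-x_{\bar u}$ of $R$ permutes the roots. For $I,J\subset\Sigma$ put
$$\Pi(I,J)=\prod_{a\in I,\;b\in J}(x_a-x_b),\qquad \operatorname{inv}(I,J)=\prod_{a\in I,\;b\in J,\;a>b}(x_a-x_b).$$
We write $u$ for $\{u\}$, and we allow a variable $y$ as an argument of $\Pi$.

A finitely generated graded free $R$-module $M$ with a $\theta$-semilinear involution has a homogeneous basis of eigenvectors. Set
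$$\chi(M)=\operatorname{Tr}(M/R_+M)=\operatorname{Tr}(M)/\operatorname{Tr}(R).$$
This is additive in exact sequences and multiplicative under $\otimes_R$. It vanishes on a sum of two modules that the involution exchanges. For a complex, $\chi$ denotes the alternating sum.

## 3. Type $B$ intertwiners

### 3.1. Spin link polynomials

We normalize $(\epsilon_k,\epsilon_l)=2\delta_{kl}$, and use the coproduct
$$\Delta e_j=e_j\otimes1+K_j\otimes e_j,\qquad \Delta f_j=f_j\otimes K_j^{-1}+1\otimes f_j$$
on $U_q(\mathfrak{so}_{2n+1})$. The spin representation $S$ has a basis $v_D$ indexed by the subsets $D\subset\{1,\dots,n\}$. The weight of $v_D$ is $\frac12\sum\pm\epsilon_l$, with sign $+$ for $l\in D$. For $j<n$ the operator $e_j$ replaces $j+1$ by $j$, and $e_n$ adjoins $n$. Each $f_j$ is the transpose of $e_j$.

The *flip coefficient* of an operator on $S\otimes S$ at $(D,D')$ is the coefficient of $v_{D'}\otimes v_D$ in the image of $v_D\otimes v_{D'}$. Its *distance* is $r=|D\triangle D'|$. We use two standard facts.

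- The algebra of intertwiners of $S\otimes S$ has dimension $n+1$.
- By triangularity of the universal $R$-matrix, the braiding $\mathsf R$ and its inverse have flip coefficients $q^{\pm(\operatorname{wt}v_D,\operatorname{wt}v_{D'})}=q^{\pm(n/2-r)}$.

Let $\mathsf R(\beta)$ be the image of $\beta\in\mathrm{Br}_m$ under $\beta_i\mapsto\mathsf R_i^{-1}$, and let $\operatorname{tr}_q=\operatorname{tr}(K_{-2\rho}\,\cdot\,)$. In the conventions of [BER],
$$\overline P_{\mathfrak{so}_{2n+1}}=(-1)^{m\binom{n+1}2}\operatorname{tr}_q\mathsf R(\beta).$$
The product $q^{n(2n+1)\epsilon/2}\operatorname{tr}_q\mathsf R(\beta)$ is a link invariant. It is nonzero, since at $q=1$ it is a power of $2$.

### 3.2. The operator $\mathsf X$

Given $D$ and $D'$, let $\delta_k=|D'\cap[1,k]|-|D\cap[1,k]|$. Define
$$\mathsf X(v_D\otimes v_{D'})=\frac{(-q^2)^{\delta_n}-1}{q+q^{-1}}\,v_D\otimes v_{D'}+\sum_{k\in D\triangle D'}(-q^2)^{\delta_{k-1}}\,v_{D\triangle k}\otimes v_{D'\triangle k}.\tag{3.1}$$

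**Lemma 3.1.** *The matrix $\mathsf X$ is symmetric and is an intertwiner. Each flip coefficient of $\mathsf X^r$ at distance $r$ is invariant under $q\mapsto q^{-1}$.*

*Proof.* Exchanging $k$ does not change $\delta_{k-1}$, so $\mathsf X$ is symmetric.

Let $j<n$. The operators $e_j$ and $f_j$ change only $\delta_j$, so they commute with every term of (3.1) except those with $k=j,j+1$. Record membership of $j$ and $j+1$ by two bits. Then $00$ and $11$ span trivial modules for the $j$-th $\mathfrak{sl}_2$, while $10$ and $01$ span its vector representation $V$.

Up to the common factor $(-q^2)^{\delta_{j-1}}$, the two remaining terms act as follows.

- They act by the flip when exactly one factor is trivial.
- They send $00\otimes11$ to $w=10\otimes01-q^2\,01\otimes10$, and $11\otimes00$ to $-q^{-2}w$.
- They act on $V\otimes V$ by the transpose of this last map.
- They kill $00\otimes00$ and $11\otimes11$.

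Both $w$ and its transpose $w^T$ are invariant, so these maps are intertwiners.

For $j=n$, only the diagonal term and the term $k=n$ matter. Up to the factor $(-q^2)^{\delta_{n-1}}$, their sum is a constant plus $-q^{-1}ww^T$, where now $w=1\otimes0-q\,0\otimes1$. Again $w$ and $w^T$ are invariant.

Finally, the flip coefficient of $\mathsf X^r$ is a sum over the orders in which the $r$ elements of $D\triangle D'$ can be exchanged. Reversing an order inverts its weight. ∎

## 4. Background on categorified quantum groups and link homology

Let $\mathcal C$ be the equivariant, $N$-bounded Schur quotient of categorified quantum $\mathfrak{gl}_m$ [KL, MSV]. We recall its presentation, with the signs of [BER, §5.2].

It is a graded $R$-linear 2-category whose objects are the weights $\mathbf a\in\mathbb Z^m$, with $1_{\mathbf a}=0$ unless $0\le a_k\le N$ for all $k$. The 1-morphism $E_i$ raises $a_i$ and lowers $a_{i+1}$ by one, and $F_i$ does the opposite. Words are read from right to left.

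The 2-morphisms are generated by dots $y$, crossings $\psi\colon E_iE_j\to E_jE_i$, cups, caps and *decorations*. A decoration in weight $\mathbf a$ is a polynomial that is symmetric in each of the alphabets $\mathbb X_1,\dots,\mathbb X_m$, where $|\mathbb X_k|=a_k$. Dots have degree $2$, and $\psi$ has degree $-\alpha_i\cdot\alpha_j$. The cup and cap for $F_iE_i1_{\mathbf a}$ have degree $1+a_i-a_{i+1}$, and those for $E_iF_i1_{\mathbf a}$ have degree $1-a_i+a_{i+1}$. The relations are these.

**(U1)** Cups and caps make $E_i$ and $F_i$ biadjoint, and dots and crossings are cyclic. Rotating $\psi$ gives downward crossings, and sideways crossings $\sigma\colon E_iF_j\to F_jE_i$ and $\sigma'\colon F_jE_i\to E_iF_j$.

**(U2)** On $E_iE_j$ we have $y_1\psi-\psi y_2=\psi y_1-y_2\psi=\delta_{ij}$. Also $\psi^2$ is $0$, $(j-i)(y_1-y_2)$ or $1$, according as $|i-j|$ is $0$, $1$ or larger. The difference $\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2$ is $j-i$ on $E_iE_jE_i$ with $|i-j|=1$, and is zero otherwise.

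**(U3)** Passing $E_i$ transfers its dot from $\mathbb X_{i+1}$ to $\mathbb X_i$. We have $h_r(\mathbb X_k-\Sigma)=0$ for $r>N-a_k$, where $\Sigma$ stands for the alphabet $x_1,\dots,x_N$. The counterclockwise and clockwise bubbles of degree $2r$ are
$$\circlearrowleft_r=(-1)^{a_i}h_r(\mathbb X_{i+1}-\mathbb X_i),\qquad \circlearrowright_r=(-1)^{a_i-1}h_r(\mathbb X_i-\mathbb X_{i+1}).$$

**(U4)** For $i\ne j$, the maps $\sigma$ and $\sigma'$ are inverse. On $E_iF_i1_{\mathbf a}$,
$$1=\sigma'\sigma-\sum_{k+l+r=a_i-a_{i+1}-1}y^k\,\mathrm{cup}\,\circlearrowleft_r\,\mathrm{cap}\,y^l.$$
The same holds on $F_iE_i1_{\mathbf a}$, with $\sigma\sigma'$, $\circlearrowright_r$ and $a_{i+1}-a_i-1$.

We adjoin shifts, direct sums and the divided powers $E_i^{(k)},F_i^{(k)}$. Put $\overline{\mathcal C}=\mathcal C/R_+$ and $\mathbf n=(n,\dots,n)$. Let $X_i^{(k)}=F_i^{(k)}E_i^{(k)}1_{\mathbf n}$ and $X_i=X_i^{(1)}$. We use the following standard type $A$ results.

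**(F1)** [KL] We have $E_iF_j\cong F_jE_i$ for $i\neq j$. If $a_i\ge a_{i+1}$, then $E_iF_i1_{\mathbf a}\cong F_iE_i1_{\mathbf a}\oplus[a_i-a_{i+1}]1_{\mathbf a}$, and symmetrically in the other case. The algebra $\operatorname{End}(1_{\mathbf a})$ is spanned by decorations.

**(F2)** [KLMS] Let $m=2$ and $0\le j,k,l\le n$. Then $X^{(k)}\cong E^{(k)}F^{(k)}1_{\mathbf n}$. The power $X^j$ is the sum of $([j]!)^2X^{(j)}$ and shifts of the $X^{(k)}$ with $k<j$. The space $\operatorname{Hom}(X^{(k)},X^{(l)})$ lies in degrees $\ge|k-l|$. If $|k-l|\le1$, its part of degree $|k-l|$ is one-dimensional.

**(F3)** [CR, CK, ETW, HRW] The *Rickard complex* $C(\beta_i^{\pm1})$ has the term $q^{\mp(n-k)}X_i^{(k)}$ in homological degree $\pm(n-k)$, for $0\le k\le n$, and nonzero differentials. Up to homotopy, these complexes are mutually inverse and satisfy the braid relations. For a braid word $\beta$, the homology $H(\beta)$ of
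$$q^{-mn^2}\operatorname{Hom}_{\overline{\mathcal C}}(1_{\mathbf n},C(\beta))$$
is the colored Khovanov–Rozansky homology of its closure [QR1, QR2].

**(F4)** (The first Reidemeister move [Wu, QR1, ETW].) Let $Y$ be an endomorphism of $\mathbf n$ on $m$ strands. On $m+1$ strands, the complex $\operatorname{Hom}_{\overline{\mathcal C}}(1_{\mathbf n},C(\beta_m^{\pm1})Y)$ has homology only in degree $\pm n$. This homology is isomorphic, naturally in $Y$, to $q^{n^2\mp n(n+1)}\operatorname{Hom}_{\overline{\mathcal C}}(1_{\mathbf n},Y)$, computed on $m$ strands.

## 5. A coloring model

### 5.1. The 2-functor

A *state* of weight $\mathbf a$ is a tuple $A=(A_1,\dots,A_m)$ of subsets of $\Sigma$ with $|A_k|=a_k$. Draw a word $W$ in the $E_i,F_i$ as a ladder, read upwards, with one rung for each letter. A *coloring* of $W$ is a sequence of states in which each $E_i$ moves one pigment from column $i+1$ to column $i$, and each $F_i$ moves one in the other direction.

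A colored rung is a triple $(I,u,J)$. Here $u$ is the moving pigment, and $I,J$ are the sets of other pigments in columns $i,i+1$. Put
$$\lambda=\Pi(I,u),\qquad\mu=\Pi(u,J).$$

A coloring of $E_iF_i$ or $F_iE_i$ is *returning* if both rungs carry the same pigment. In terms of the initial state, write
$$P=A_i\setminus A_{i+1},\qquad Q=A_{i+1}\setminus A_i,\qquad Z=A_i\cap A_{i+1}.$$
A returning pigment lies in $P$ for $E_iF_i$, and in $Q$ for $F_iE_i$.

If two consecutive rungs have the same direction and adjacent labels, their common column gains one pigment and loses one. Call the pair *thick* if the column gains first, and *thin* otherwise.

Let $\Phi(W)$ be the module of $R'$-valued functions on the colorings of $W$. A 2-morphism will act by a matrix that preserves the initial and final states. Horizontal composition is the tensor product. On generators we set:

- A dot acts by $x_u$, and a decoration by its value on the state.
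- Cups and caps are supported on returning colorings. For $F_iE_i$ their entries are $\lambda$ and $1/\mu$. For $E_iF_i$ they are $\mu$ and $1/\lambda$.
- On $E_iE_i$, we set $(\psi f)(u,v)=(f(u,v)-f(v,u))/(x_u-x_v)$.
- For $i\ne j$, the crossing performs the two moves in the opposite order, with entry $1$. There are two exceptions, both for adjacent labels. The crossing is zero if the pigments agree. From thin to thick its entry is $x_u-x_v$, where $u$ is on the rung with the smaller label and $v$ is on the other.

**Proposition 5.1.** *These rules define a 2-functor $\Phi$ on $\mathcal C$.*

*Proof.* The zigzag identities are immediate. For a coloring $c$ of two rungs, let $\lambda(c),\mu(c)$ be the products over both rungs. The two rotations of $\psi$ multiply its entry from $c$ to $c'$ by $\lambda(c)/\lambda(c')$ and by $\mu(c)/\mu(c')$. These ratios agree. Both are $-1$ when two pigments on $E_iE_i$ are swapped, both are $x_u-x_v$ from thick to thin, and both are $1$ for distant labels. This proves (U1). It also shows that the downward crossings obey the same rules as $\psi$, except that the divided difference changes sign.

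Rotating only one strand, we find that $\sigma$ and $\sigma'$ interchange the two moves with entry $1$ if $i\ne j$. If $i=j$, they interchange non-returning moves with entry $-1$. On returning colorings,
$$(\sigma f)(v)=-\sum_{u\in P}\frac{\Pi(A_i\setminus u,\,v)}{\Pi(A_i\setminus u,\,u)}\,f(u)\qquad(v\in Q),\tag{5.1}$$
and $\sigma'$ is given by the same formula with the columns exchanged.

This is Lagrange interpolation. Write a function on returning colorings as $\Pi(Z,u)\,g(x_u)$, where $g$ is a polynomial of degree $<|P|$ for $E_iF_i$ and $<|Q|$ for $F_iE_i$. Then $\sigma$ and $\sigma'$ send $g$ to $-g$, reduced modulo $\Pi(y,Q)$ and $\Pi(y,P)$ respectively.

In (U2), the formulas are those of the usual polynomial representation of the KLR algebra, unless two strands with adjacent labels carry the same pigment. In that case every term in which these strands cross vanishes. This settles everything except the cubic relation on $E_iE_jE_i$, where the two outer pigments always differ. On the coloring $(u,u,v)$ we have $\psi_1\psi_2\psi_1=0$ and $\psi_2\psi_1\psi_2=(j-i)(x_v-x_u)/(x_u-x_v)$, as required. The coloring $(v,u,u)$ is symmetric.

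A counterclockwise bubble with $d$ dots acts by $\sum_{u\in Q}x_u^d\lambda/\mu$. By partial fractions, this is $(-1)^{a_i}$ times the coefficient of $y^{-1}$ in
$$y^d\,\frac{\Pi(y,P)}{\Pi(y,Q)}=\sum_r h_r(\mathbb X_{i+1}-\mathbb X_i)\,y^{d+a_i-a_{i+1}-r}.$$
The clockwise case is symmetric, and the rest of (U3) is clear.

It remains to check (U4) on returning colorings of $E_iF_i$. The number $\mathrm{cap}(y^lf)$ is $(-1)^{|P|-1}$ times the coefficient of $y^{-l-1}$ in $g/\Pi(y,P)$. The cup corresponds to the polynomial $(-1)^{|Z|}\Pi(y,Q)$. So the sum in (U4) sends $g$ to $-\Pi(y,Q)$ times the polynomial part of $g/\Pi(y,Q)$. Thus (U4) is division of $g$ by $\Pi(y,Q)$ with remainder. For $F_iE_i$ it is division by $\Pi(y,P)$. ∎

We realize divided powers as the images of the nilHecke idempotents that project onto symmetric functions. A rung of thickness $k$ is then colored by a set of $k$ pigments.

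Let $w(W)$ be the sum of $|I|$ over the $E$-rungs and of $|J|$ over the $F$-rungs. On generators one sees that a morphism $W\to W'$ of degree $d$ has entries of degree $d+w(W')-w(W)$.

### 5.2. Faithfulness and rank

Call a word *closed* if its source and target agree, and a coloring *closed* if its initial and final states agree. For a closed word, let $M(W)=\operatorname{Hom}_{\mathcal C}(1_{\mathbf a},W)$. Under $\Phi$, its elements become functions on closed colorings.

For a closed coloring $c$ with initial state $A$, set
$$\nu(c)=\prod_k\operatorname{inv}(A_k,\Sigma\setminus A_k)\prod_{E\text{-rungs}}\operatorname{inv}(I,u)\prod_{F\text{-rungs}}\operatorname{inv}(u,J).$$
Given $P$ and $Q$, define polynomials
$$B_j=\Pi\big(y,\,Q\cap[1,j]\big)\,\Pi\big(y,\,P\cap[j+1,N]\big)\quad(0\le j\le N),$$
and put $b_u=B_{u-1}$ for $u\in Q$ and $b_u=B_u$ for $u\in P$. The following properties follow directly from the definitions.

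- **(ν1)** Rotating the first rung to the end of the word multiplies $\nu$ by $\pm\mu/\lambda$ for an $E$-rung, and by $\pm\lambda/\mu$ for an $F$-rung. The adjunction isomorphism multiplies functions by the same factor, up to sign.
- **(ν2)** Interchanging the moves of a non-returning pair $E_iF_j$ preserves $\nu$.
- **(ν3)** A returning pair with pigment $u$ contributes $\pm\Pi(Z,u)\,b_u(x_u)$ to $\nu$.

**Lemma 5.2.** *Suppose that a property of closed words holds for empty words and for words passing through a zero object, and is invariant under rotation. Suppose also that it holds for $UE_iF_jV$ whenever it holds for $UF_jE_iV$ and, if $i=j$, for $UV$. Then it holds for all closed words.*

*Proof.* Some rotation of a nonempty closed word contains a subword $E_iF_j$. Induct first on the length, and then on the sum of $\sum_kka_k$ over the cyclic sequence of weights. Replacing $E_iF_j$ by $F_jE_i$ lowers this sum by $2$. ∎

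**Proposition 5.3.** *The 2-functor $\Phi$ is faithful. For a closed word $W$, the module $M(W)$ is free of graded rank $\sum_cq^{\deg\nu(c)-w(W)}$, summed over closed colorings.*

*Proof.* By adjunction, it suffices to prove faithfulness on each $M(W)$. We apply Lemma 5.2.

By (F1) and (U3), $\operatorname{End}(1_{\mathbf a})$ is a quotient of the torus-equivariant cohomology of a product of Grassmannians. That ring embeds in the functions on states, so it equals $\operatorname{End}(1_{\mathbf a})$. Its Schubert basis has the stated degrees. Rotation is covered by (ν1).

By (F1), freeness and injectivity pass to $UE_iF_jV$. It remains to see that the state sum obeys the same recursion as the graded rank. By (ν2), only returning colorings matter.

The numbers $\deg_yB_j$ form a path from $|P|$ to $|Q|$, with down-steps at $P$ and up-steps at $Q$. The number $\deg_yb_u$ is the lower end of the step at $u$. Cancelling up-steps against down-steps gives
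$$q^{2|Z|-(a_i+a_{i+1}-1)}\Big(\sum_{u\in P}q^{\deg b_u}-\sum_{u\in Q}q^{\deg b_u}\Big)=[a_i-a_{i+1}].$$
By (ν3), this is the required recursion. ∎

From now on we identify 2-morphisms with their matrices.

### 5.3. Two pigments at a time

Fix pigments $s<t$, and let $\alpha=x_t-x_s$. Let $\mathcal O$ be obtained from $R$ by inverting every root except $\alpha$. Write $a\sim b$ if $a/b\in\mathcal O^\times$.

Close the ladder in the plane by arcs on its right. In a closed coloring, the edges containing exactly one of $s,t$ form disjoint circles. Orient each circle along $t$ and against $s$, and call it *raised* if it runs clockwise. Exchanging $s$ and $t$ on a circle reverses it. The colorings related by such exchanges form a *cube*.

On a cube, let $r(c)$ be the number of raised circles. For each circle $\gamma$, let $y_\gamma$ be the function equal to $\alpha$ where $\gamma$ is raised and to $0$ elsewhere. Call a circle *small* if it bounds the square formed by a subword $E_iF_i$ or $F_iE_i$.

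**Lemma 5.4.** *On each cube there is a function $\varphi$, with $\varphi(c)\sim\nu(c)/\alpha^{r(c)}$, such that every element of $M(W)$ restricts to an element of $\varphi\cdot\mathcal O[y_\gamma]_\gamma$. One may take $\varphi$ independent of the orientations of the small circles.*

*Proof.* We apply Lemma 5.2 to the first assertion. For the empty word take $\varphi=1$, since decorations restrict to polynomials in the $y_\gamma$.

Suppose that an operator $M(W)\otimes\mathcal O\to M(W')\otimes\mathcal O$ carries our cube bijectively to a cube of $W'$, with entries $\sim\nu(c')/\nu(c)$, and changes the circles only by an isotopy. Then the assertion for $W'$ implies the assertion for our cube. By (ν1), this covers rotation.

Now consider a subword $E_iF_j$. Multiply by suitable polynomials over $\mathcal O$ in the two dots. This discards all colorings whose pigments on these rungs differ from those of the cube by more than interchanges of $s$ and $t$. There are four cases.

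(a) *Either $i\neq j$, or the two rung pigments remain distinct when $s$ and $t$ are identified.* Apply $\sigma$ and use (ν2).

(b) *We have $i=j$, one of $s,t$ lies in $P$, the other lies in $Q$, and the rungs carry only $s$ or $t$.* Apply $\sigma$. By (5.1), its entries on the cube are units. The value of $\nu$ changes by a unit, by (ν2) and (ν3). Indeed, each of $b_s(x_s)$ and $b_t(x_t)$ is $\sim\alpha$ if $t\in P$, and is a unit otherwise.

(c) *Neither case applies, and the square is not bounded by a circle.* All colorings in the cube return. Apply the cap, whose entry is $1/\lambda$. Here $\lambda\sim\Pi(Z,u)\sim\Pi(Z,u)b_u(x_u)$, so (ν3) applies.

(d) *The square is bounded by a small circle.* Then $s,t\in P$, and the returning pigment $u$ is $s$ or $t$. We have $\lambda=\pm\alpha\lambda^\circ(x_u)$, where $\lambda^\circ$ is a polynomial with unit values and the sign is opposite for the two values of $u$.

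Let $f\in M(W)$ and $\tilde f=f/\lambda^\circ$. Let $\varphi'$ be the function for the word with the square deleted. Applying the cap to $f$ and to $(y-x_s)f$ shows that
$$(\tilde f|_{u=t}-\tilde f|_{u=s})/\alpha\quad\text{and}\quad\tilde f|_{u=t}$$
lie in $\varphi'\cdot\mathcal O[y_\gamma]_\gamma$. By (ν3), the square contributes a factor $\alpha$ to $\nu$ exactly when its circle is raised. So we may take $\varphi=\varphi'$.

Step (d) works equally for $F_iE_i$, with $Q$ and $\mu$ in place of $P$ and $\lambda$. Performing it first on all small circles gives the last assertion. ∎

### 5.4. A triangular basis

Let $Y=Y_\ell\cdots Y_1$ be a product of endomorphisms of $\mathbf n$. The *profile* of a closed coloring is the sequence $\mathbf A=(A^0,\dots,A^\ell=A^0)$ of its states at the junctions between the factors. Put
$$\operatorname{ht}(A)=\sum_k(m+1-k)\sum_{u\in A_k}u.$$
Write $\mathbf A\preceq\mathbf B$ if, for every $j$, either $A^j=B^j$ or $\operatorname{ht}(A^j)<\operatorname{ht}(B^j)$.

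Define $G_{\mathbf A}$ by taking the elements of $M(Y)$ supported on profiles $\succeq\mathbf A$ and restricting them to the profile $\mathbf A$. This construction is an additive functor of each factor $Y_j$.

Now let $Y=X_{i_\ell}\cdots X_{i_1}$. A coloring $c$ with profile $\mathbf A$ is determined by the pigments $u_j\in Q_j$ of its returning factors. Let $y_j$ be the dots on these factors. Let $\nu_{\mathbf A}$ be the part of $\nu(c)$ that does not come from them. Define a function on the colorings with profile $\mathbf A$ by
$$\pi_c=\nu_{\mathbf A}\prod_{j\text{ returning}}\Pi(Z_j,y_j)\,b_{u_j}(y_j).$$
Then $\pi_c(c)=\pm\nu(c)$, and $\pi_c(c')=0$ unless $u'_j\ge u_j$ for all $j$.

**Theorem 5.5.** *The module $M(Y)$ has a homogeneous basis $\{f_c\}$ with the following property. If $c$ has profile $\mathbf A$, then $f_c$ is supported on profiles $\succeq\mathbf A$ and restricts to $\pi_c$ on $\mathbf A$. In particular, these $\pi_c$ form a basis of $G_{\mathbf A}$.*

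*Proof.* Suppose that $f\in M(Y)$ vanishes on all profiles $\prec\mathbf A$. We first show that its restriction to $\mathbf A$ lies in $\bigoplus R\pi_c$.

Fix $s<t$ and a cube that meets $\mathbf A$. The colorings of the cube with profile $\mathbf A$ form a face. It is spanned by the circles that meet no junction, and these are small circles inside returning factors.

Lowering any other raised circle lowers the profile. Indeed, at each junction that it meets, its pigments read $t,s,t,\dots$ from left to right, so exchanging them decreases $\operatorname{ht}$. Hence $f$ vanishes whenever some of these circles are lowered.

Write $f/\varphi$ as a multilinear polynomial in the $y_\gamma$, using Lemma 5.4. The vanishing forces a factor $\alpha$ on our face for each of these raised circles. So, on the face,
$$f\in\nu(c_0)\cdot\mathcal O[y_\gamma:\gamma\text{ meets no junction}],\tag{5.2}$$
where $c_0$ is its lowest vertex.

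The functions that satisfy (5.2) on every face form a free $\mathcal O$-module. It has a triangular basis of monomials, with diagonal entries $\sim\nu(c)$.

Each $\pi_c$ lies in this module. To see this, consider one returning factor. If it contains a small circle, its part of $\pi_c$ is a polynomial in the dot, and its part of $\nu(c_0)$ is a unit. Otherwise its pigment $u'$ is constant on the face, and $b_u(x_{u'})$ is a multiple of $b_{u'}(x_{u'})$ in $\mathcal O$. This holds because $b_u(x_{u'})=0$ for $u'<u$, while for $u'\ge u$ the factors coming from $Q$ are units and $b_u$ contains every factor of $b_{u'}$ coming from $P$.

Comparing diagonal entries shows that the $\pi_c$ form an $\mathcal O$-basis. The intersection of the rings $\mathcal O$ over all $s<t$ is $R$, which proves the claim.

Now filter $M(Y)$ by supports, using any total order that refines $\preceq$. The subquotient at $\mathbf A$ embeds in $\bigoplus R\pi_c$. By Proposition 5.3, $M(Y)$ has the same Hilbert series as the sum of these free modules. So every embedding is onto.

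For a given $\mathbf A$, choose the total order so that only profiles $\succ\mathbf A$ come after it. This produces the $f_c$ with profile $\mathbf A$. By triangularity and the claim, the $f_c$ form a basis. ∎

## 6. An involution on the categorified quantum group

### 6.1. Complementing colorings

For $I\subset\Sigma$, put $I^*=\{\bar u:u\notin I\}$. Let $W^*$ be the word $W$ with $E$ and $F$ interchanged. Applying $*$ to every column turns a coloring $c$ of $W$ into a coloring $c^*$ of $W^*$. The rung $(I,u,J)$ becomes $((I\cup u)^*,\bar u,(J\cup u)^*)$, and we write $\lambda^*,\mu^*$ for its two weights.

For a colored rung, set $\kappa=\Pi(u,\Sigma\setminus u)/(\lambda\mu)$. Let $\kappa(c)$ be the product of $\kappa$ over the rungs $E_i$ with $i$ odd and the rungs $F_i$ with $i$ even. Define
$$\tau_W\colon\Phi(W)\to\Phi(W^*),\qquad(\tau_Wf)(c^*)=\theta\big(\kappa(c)f(c)\big).$$

**Proposition 6.1.** *Conjugation by the maps $\tau_W$ is a $\theta$-semilinear, degree-preserving automorphism $\tau$ of $\mathcal C$. It sends $e_r(\mathbb X_k)$ to $h_r(\mathbb X_k-\Sigma)$. It reverses the orientation of each other generator, with the following sign:*

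- *$-1$ for a dot;*
- *$-1$ for an upward or downward crossing from thick to thin, and $+1$ for the other upward and downward crossings;*
- *$(-1)^{|J|+1}$ for the cup $1\to FE$ and the cap $EF\to1$;*
- *$(-1)^{|I|}$ for the cup $1\to EF$ and the cap $FE\to1$.*

*Moreover, $\tau^2$ multiplies a morphism of degree $d$ by $(-1)^d$.*

*Proof.* Conjugation respects both compositions, so it suffices to compute on generators. Dots and decorations are immediate.

Exactly one rung of a returning pair contributes $\kappa$. The formulas for cups and caps therefore follow from
$$\theta(\kappa\lambda)=(-1)^{|J|+1}\mu^*,\qquad\theta(\kappa\mu)=(-1)^{|I|}\lambda^*.$$

On $E_iE_i$ and $F_iF_i$, the function $\kappa(c)$ is symmetric in the two pigments, and $\theta$ turns one divided difference into the other. Crossings with distant labels do not change $\kappa(c)$.

For adjacent labels, exactly one of the two rungs contributes $\kappa$. Passing from thick to thin multiplies this factor by $x_u-x_v$. Since $*$ interchanges thick and thin, and $\theta(x_u-x_v)=-(x_{\bar u}-x_{\bar v})$, we obtain the stated signs.

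Applying the list twice gives $+1$ on dots, decorations and crossings of even degree, and $-1$ on crossings of degree $1$. On cups and caps it gives $(-1)^{|I|+|J|}$, and their degree is $\pm(|I|-|J|)$. ∎

The signs depend only on the weights of the columns involved. So $\tau$ is compatible with adding strands on either side. It also extends to divided powers, because $\tau_W$ preserves symmetry in the pigments of a thick rung.

Let $\mathcal B$ be the full monoidal subcategory generated by the squares $F_i^{(k)}E_i^{(k)}1_{\mathbf n}$ and $E_i^{(k)}F_i^{(k)}1_{\mathbf n}$, with shifts and direct sums. Both $w(F^kE^k1_{\mathbf n})$ and $w(E^kF^k1_{\mathbf n})$ are congruent to $k$ modulo $2$. So the degree of a morphism between two products of squares has the parity of the sum of all their thicknesses.

We therefore **multiply $\tau_W$ by $(-1)^k$ for each factor $F_i^{(k)}E_i^{(k)}$**. With this change, $\tau$ is a monoidal involution of $\mathcal B$. It preserves $R_+$, so it descends to $\mathcal B/R_+$.

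### 6.2. Equivariant Rickard complexes

An *equivariant structure* on an object or complex $Y$ over $\mathcal B$ is a degree zero isomorphism $\phi\colon\tau Y\to Y$ with $\phi\,\tau(\phi)=1$. Such structures can be tensored. Each one gives an involution
$$\tau_*f=\phi\,\tau(f)$$
of $\operatorname{Hom}(1_{\mathbf n},Y)$. On functions, this is the map $\phi\circ\tau_Y$.

For example, $\sigma$ is an equivariant structure on $X_i$. It is built from a cup with $|J|=n-1$, a crossing, and a cap with $|J|=n$. Together with the rescaling above, Proposition 6.1 gives $\tau(\sigma)=\sigma'$. Finally, $\sigma\sigma'=1$ by (U4).

**Lemma 6.2.** *The complex $C(\beta_i^{\pm1})$ has a unique equivariant structure that is the identity on $X_i^{(0)}$.*

*Proof.* By (F2), the terms of $\tau C$ are isomorphic to those of $C$, uniquely up to scalars. The differentials of both complexes are nonzero elements of one-dimensional spaces. Starting from $X^{(0)}$, there is thus exactly one way to scale these isomorphisms into a chain map $\phi$. The chain automorphism $\phi\,\tau(\phi)$ is the identity on $X^{(0)}$, and hence on every term. ∎

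We now have an involution $\tau_*$ on $H(\beta)$, for every braid word $\beta$.

## 7. Spin link homology

### 7.1. The state sum

A state of weight $\mathbf n$ is *fixed* if $A^*=A$. The fixed states index the basis of $S^{\otimes m}$, through $D_k=A_k\cap[1,n]$.

**Proposition 7.1.** *Give $Y=X_{i_\ell}\cdots X_{i_1}$ the equivariant structure $\sigma\otimes\dots\otimes\sigma$. If all states of the profile $\mathbf A$ are fixed, then*
$$q^{-mn^2}\chi(G_{\mathbf A})=q^{-(2\rho,\operatorname{wt}A^0)}\prod_j\langle A^j|\mathsf X_{i_j}|A^{j-1}\rangle.\tag{7.1}$$
*Consequently, $q^{-mn^2}\chi(M(Y))=\operatorname{tr}_q(\mathsf X_{i_\ell}\cdots\mathsf X_{i_1})$.*

*Proof.* We have $\operatorname{ht}(A^*)=\operatorname{ht}(A)$. So the filtration of $M(Y)$ by $\sum_j\operatorname{ht}(A^j)$ is stable under $\tau_*$. By Theorem 5.5 its layers are sums of the $G_{\mathbf A}$, and $\tau_*$ maps $G_{\mathbf A}$ to $G_{\mathbf A^*}$. Only fixed profiles contribute to $\chi$, so the second statement follows from the first.

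By Theorem 5.5, $G_{\mathbf A}=\nu_{\mathbf A}\bigotimes_jL_j$, with one module $L_j$ for each returning factor. The map $\tau_*$ is a tensor product of local operators. Each factor $X_i$ also contributes the degree shift $q^{-w(X_i)}=q^{1-2n}$.

At a fixed state, $P=\bar Q$, and the pigments in neither column form the set $\bar Z$. So each rung of $X_i$ has
$$\kappa=(-1)^n\,\Pi(u,\bar Z)/\Pi(u,Z).\tag{7.2}$$
The signs $-1$ from $\sigma$ and from the rescaling of $\tau$ cancel. We treat the two kinds of factor in turn.

*Returning factors.* Let $d=|Q|$. The module $L$ consists of the functions $\Pi(Z,y)g(y)$, with $g$ in the span of the $b_u$, $u\in Q$.

Let $\mathfrak I=(B_0,\dots,B_N)\subset R[y]$. If $u\notin Q$, then $B_{u-1}$ is a multiple of $B_u$. If $u\in Q$, then $(y-x_u)B_{u-1}=B_u$. By downward induction on $u$, the span of the $b_u$ is $\mathfrak I/(B_N)$. Since $B_N=\Pi(y,Q)$ is monic of degree $d$, we can identify this span with the part $\mathfrak I_{<d}$ of $y$-degree less than $d$.

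Extend $\theta$ to $R[y]$ by $y\mapsto-y$. By (7.2) and (5.1), the local operator is $(-1)^d\theta$ on $\mathfrak I_{<d}$. Note that $\theta(B_j)=(-1)^{\deg_yB_j}B_{N-j}$.

The ideals $(B_0,\dots,B_n)$ and $(B_n,\dots,B_N)$ are exchanged by $\theta$, and their sum is $\mathfrak I$. Their intersection is $(B_n)$. Indeed, the elements of the first are divisible by $\Pi(y,P\cap[n+1,N])$, and those of the second by $\Pi(y,Q\cap[1,n])$. Hence $\operatorname{Tr}\mathfrak I=\operatorname{Tr}\,(B_n)$.

The $y$-degree of $B_n$ is the even number $d+\delta_n$. Also $\mathfrak I=\mathfrak I_{<d}\oplus(B_0+B_N)R[y]$, because $2$ is invertible. So, for the action of $\theta$,
$$\chi(\mathfrak I_{<d})=\frac{q^{2(d+\delta_n)}-(-q^2)^d}{1+q^2}.$$
Multiplying by $(-1)^dq^{2|Z|}q^{1-2n}=(-1)^dq^{1-2d}$ gives the diagonal entry of (3.1).

*Non-returning factors.* Both states are fixed, so some $v\in Q$ moves left and $\bar v$ moves right. Put $k=\min(v,\bar v)$. The factor contributes $\operatorname{inv}(A_i,v)\operatorname{inv}(\bar v,A_{i+1}\setminus v)$ to $\nu_{\mathbf A}$. Using $A_{i+1}^*=A_{i+1}$, we count its roots:
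$$N-v+|P\cap[v+1,N]|-|Q\cap[v+1,N]|-|\{v\}\cap[1,n]|=N-v+\delta_{k-1}.$$

Since $\tau_*$ preserves $G_{\mathbf A}$ and each $L_j$, it multiplies $\nu_{\mathbf A}$ by a scalar. Since $\theta$ permutes the roots, this scalar is the product of the signs of the factors (7.2), each written as $\pm$ a ratio of products of roots.

The set $Z\cup\bar Z$ is symmetric and has even size. So for $u\in\{k,\bar k\}$, the sign of (7.2) is
$$(-1)^{n+|(Z\cup\bar Z)\cap[1,k-1]|}=(-1)^{n+k-1+\delta_{k-1}}.$$
The factor therefore contributes
$$(-q^2)^{\delta_{k-1}}\cdot(-1)^{n+k-1}q^{\bar v-v}.$$
In a closed profile, the pigment $k$ crosses each gap between columns equally often in the two directions. So the factors $(-1)^{n+k-1}q^{\bar v-v}$ cancel, leaving the off-diagonal entries of (3.1).

The remaining part $\prod_k\operatorname{inv}(A^0_k,\Sigma\setminus A^0_k)$ of $\nu_{\mathbf A}$ has degree $mn^2-(2\rho,\operatorname{wt}A^0)$. ∎

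### 7.2. Decategorification

Fix on each $X^{(k)}$ the equivariant structure coming from $C(\beta_1)$. By (F2), the only other one is its negative.

The multiplicity spaces of the $X^{(k)}$ in $X^j$ carry involutions. Since $2\ne0$, their eigenvectors lift to equivariant morphisms into $X^j$. So $X^j$ is equivariantly a direct sum of shifts of the $X^{(k)}$, each with one of its two structures.

Let $c_{jk}\in\mathbb Z[q^{\pm1}]$ be the signed multiplicities. By (F2), $c_{jk}=0$ for $k>j$. The polynomial $c_{jj}$ is a signed count of the monomials of $([j]!)^2$, so its extreme terms are $\pm q^{j(j-1)}$ and $\pm q^{-j(j-1)}$. In particular it is nonzero. We can therefore define polynomials $p_0=1,p_1,\dots,p_n$ over $\mathbb Q(q)$ by
$$z^j=\sum_kc_{jk}\,p_k(z).$$

By additivity, Proposition 7.1 extends to products of the $X_i^{(k)}$, with $p_k(\mathsf X_i)$ in place of $\mathsf X_i$. The complex $C(\beta_i^{\pm1})$ contributes $(-q)^{\mp n}T_\pm$ in position $i$, where
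$$T_\pm=\sum_k\varepsilon_k^\pm\,q^{\pm k}\,p_k(\mathsf X),\qquad\varepsilon_k^\pm\in\{1,-1\},\quad\varepsilon_0^\pm=1.$$

We can also isolate single matrix entries. Let $m=2$, and let $A,A'$ be fixed states. Let $G(Y',Y)$ be the module $G_{(A,A',A)}$ for the two-factor product $Y'Y$.

If $Y$ and $Y'$ are powers of $X$, Theorem 5.5 shows that $G(Y',Y)$ is free. It is filtered by the modules $G_{\mathbf A}$ for the profiles that refine $(A,A',A)$. Its basis is triangular, with products of roots on the diagonal, so $G(Y',Y)\otimes R'$ consists of all functions on the relevant colorings. Freeness and this last property pass to direct summands.

Now sum (7.1) over the refinements, and use additivity and the symmetry of $\mathsf X$. For $Y=X^{(k)}$ or $Y=C(\beta_1^{\pm1})$, we obtain
$$\chi\big(G(Y,Y)\big)=q^{e}\,\langle A'|T|A\rangle^2\tag{7.3}$$
for some integer $e$, where $T=p_k(\mathsf X)$ or $T=T_\pm$ respectively. In particular, the entries of these operators are Laurent polynomials.

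**Lemma 7.2.** *The flip coefficients of $p_k(\mathsf X)$ at distance $r$ are $\pm1$ if $k=r$, and $0$ otherwise.*

*Proof.* Take $A'=(A_2,A_1)$ in (7.3). The square $X^{(k)}$ has one coloring from $A$ to $A'$ if $k=r$, and has none otherwise. So the flip coefficient vanishes for $k\ne r$, and is a signed power of $q$ for $k=r$.

Multiplying this power by $c_{rr}$ gives the flip coefficient of $\mathsf X^r$. That coefficient is invariant under $q\mapsto q^{-1}$ by Lemma 3.1. The extreme exponents of $c_{rr}$ are opposite, so the power is $q^0$. ∎

**Proposition 7.3.** $T_\pm=q^{\pm n/2}\,\mathsf R^{\mp1}$.

*Proof.* By Lemma 7.2, the $p_k(\mathsf X)$ are linearly independent, so they form a basis of the intertwiners of $S\otimes S$. Hence an intertwiner is determined by its flip coefficients. At distance $r$, those of $q^{\pm n/2}\mathsf R^{\mp1}$ equal $q^{\pm r}$, and those of $T_\pm$ equal $q^{\pm r}$ up to sign. We determine the signs at $q=1$.

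Over an extension of $\Bbbk$, specialize the $x_u$ to distinct scalars satisfying $x_{\bar u}=-x_u$. Then $\Phi$ turns $C(\beta_1^{\pm1})$ into a matrix of complexes of vector spaces, indexed by the states of weight $(n,n)$.

By (F3) and the Künneth formula, the total dimensions of their homologies form two mutually inverse matrices of nonnegative integers. These must be permutation matrices. The complex from $(A_1,A_2)$ to $(A_2,A_1)$ is one-dimensional, so all the other complexes are acyclic.

At $q=1$, the left side of (7.3) is the Euler characteristic of $\operatorname{Tr}$ on the specialized complex. Hence every entry of $T_\pm|_{q=1}$ other than the flip coefficients vanishes.

Composing with the flip, we obtain an intertwiner of the classical $\mathfrak{so}_{2n+1}$-module $S\otimes S$ that is diagonal in the basis $v_D\otimes v_{D'}$. Its eigenvalues agree on basis vectors joined by an entry of some $e_j$, and these entries connect the whole basis. So it is a scalar. At distance $0$ its value is $\varepsilon_0^\pm=1$, so every sign is $+1$. ∎

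**Theorem 7.4.** *For every $n\geq 1$ and every braid word $\beta$,*
$$\sum_i(-1)^i\operatorname{Tr}\big(\tau_*\mid H^i(\beta)\big)=(-1)^{n\epsilon}q^{-n\epsilon/2}\operatorname{tr}_q\mathsf R(\beta).$$

*Proof.* The left side equals $q^{-mn^2}\chi\big(\operatorname{Hom}_{\mathcal C}(1_{\mathbf n},C(\beta))\big)$. By Propositions 7.1 and 7.3, this is the quantum trace of a product in which $\beta_i^{\pm1}$ contributes $(-1)^nq^{\mp n/2}\mathsf R_i^{\mp1}$. ∎

### 7.3. Invariance

Write $\mathbf t$ for the homological shift.

**Theorem 7.5.** *The bigraded space $q^{n(n+1)\epsilon}\mathbf t^{-n\epsilon}H(\beta)$, with its involution, depends up to isomorphism only on the closure of $\beta$.*

*Proof.* By Theorem 7.4, the alternating trace on this space is $q^{n(2n+1)\epsilon/2}\operatorname{tr}_q\mathsf R(\beta)$, which is a nonzero link invariant.

By Markov's theorem, it suffices to treat braid relations, conjugation and stabilization. For each move, we find an isomorphism that commutes with $\tau_*$ up to a scalar. The scalar is $\pm1$ because both maps are involutions. It cannot be $-1$, since that would negate the alternating trace.

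*Braid relations.* Let $f\colon C(\beta)\to C(\beta')$ be a homotopy equivalence. These complexes are invertible, so the degree zero maps between them in the homotopy category form a space isomorphic to $\operatorname{End}^0(1_{\mathbf n})=\Bbbk$. Hence $\phi'\,\tau(f)$ is homotopic to a scalar multiple of $f\phi$.

*Conjugation.* Up to a shift, $H^i(\beta)$ is $\operatorname{Hom}(1_{\mathbf n},C(\beta)[i])$ in the homotopy category. For a braid word $\gamma$, tensoring with $C(\gamma)$ on the left and $C(\gamma^{-1})$ on the right gives an equivariant isomorphism of this space with
$$\operatorname{Hom}\big(C(\gamma\gamma^{-1}),\,C(\gamma\beta\gamma^{-1})[i]\big).$$
Now apply the previous case to $C(\gamma\gamma^{-1})\simeq1_{\mathbf n}$.

*Stabilization.* For $Y$ in $\mathcal B/R_+$, let $\mathcal H(Y)$ be the homology group in (F4). It is the cokernel of the last differential for $\beta_m$, and the kernel of the first for $\beta_m^{-1}$. The canonical projection or inclusion is therefore an equivariant quasi-isomorphism between the complex of $\beta_m^{\pm1}\beta$ and the complex $\mathcal H(C(\beta))$, suitably shifted.

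By (F4), $\mathcal H$ is isomorphic to a shift of $\operatorname{Hom}(1_{\mathbf n},-)$. This isomorphism and its conjugate under $\tau$ differ by a degree zero automorphism of a representable functor. By Yoneda's lemma, that automorphism is a scalar. ∎

Theorems 7.4 and 7.5 together prove Theorem 1.1.

**Remark 7.6.** Modulo $R_+$, the functor of Proposition 6.1 agrees with the preferred symmetry of [BER, §6.3] on dots, decorations and upward crossings. The two differ only by signs on cups and caps. In both cases, the zigzag and bubble relations determine all of these signs from the sign on the cup $1\to FE$. Rescaling each $F_i1_{\mathbf a}$ by a sign thus gives an isomorphism between the two functors. Both equivariant Rickard complexes are normalized by the identity on $X^{(0)}$, so the involutions on homology coincide. Theorem 7.4 therefore proves the decategorification conjecture of [BER, §10.6] for the invariant defined there.
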